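\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\la}{\lambda}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\coker}{\operatorname{coker}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Holomorphic bundles on noncommutative two-tori]{A short proof of the classification of holomorphic vector bundles on noncommutative two-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

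\begin{abstract}
We give a short proof of Polishchuk's theorem that every holomorphic vector bundle on a noncommutative two-torus has a finite filtration with standard quotients. A Cauchy integral over the spectral plane of the $\db$-operator produces a destabilizing subbundle in any nonzero bundle that is not standard, and the Riemann--Roch formula shows that the resulting process stops. No sheaf theory or homological algebra is needed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove the main theorem of \cite{P} by a direct argument. We start with the definitions, which are those of \cite{PS} and \cite{P}. Fix an irrational real number $\theta$ and a number $\tau\in\C\setminus\R$. The noncommutative complex torus $T=T_{\theta,\tau}$ is described by the algebra $A_\theta$ of series $\sum a_{m,n}U_1^mU_2^n$ with rapidly decreasing coefficients, where $U_1U_2=e^{2\pi i\theta}U_2U_1$, together with the derivation
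$$\delta=\delta_\tau:\ U_1^mU_2^n\mapsto 2\pi i(m\tau+n)U_1^mU_2^n .$$
A \emph{holomorphic structure} on a right $A_\theta$-module $E$ is a linear operator $\nb:E\to E$ such that $\nb(ea)=\nb(e)a+e\delta(a)$. A finitely generated projective module with such a structure is a \emph{holomorphic bundle}. By a \emph{subbundle} we mean a $\nb$-invariant submodule that is a direct summand of the underlying module. The quotient by a subbundle is again a holomorphic bundle.

The \emph{standard} holomorphic bundles $(E_{d,c}(\theta),\nb_z)$ are indexed by $z\in\C$ and by coprime integers $c,d$ with $c\theta+d>0$. The first example is $E_{1,0}(\theta)=A_\theta$ with $\nb_z=\delta+2\pi iz$. For $c\ne0$ put $\mu=c/(c\theta+d)$. Then $E_{d,c}(\theta)$ is the Schwartz space $\Sch(\R\times\Z/c\Z)$, with
\begin{gather*}
(fU_1)(x,\alpha)=f(x-1/\mu,\alpha-1),\qquad (fU_2)(x,\alpha)=e^{2\pi i(x-\alpha d/c)}f(x,\alpha),\\
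\nb_zf=\partial f/\partial x+2\pi i(\tau\mu x+z)f .
\end{gather*}

\begin{thm}[Polishchuk \cite{P}]\label{main}
Every holomorphic bundle $E$ on $T$ has a filtration $0=E_0\subset E_1\subset\dots\subset E_l=E$ by subbundles in which each quotient $E_i/E_{i-1}$ is isomorphic to a standard holomorphic bundle.
\end{thm}

In the notation of \cite{P}, this is the equality $\CC'=\CC$ between the extension closure of the standard bundles and the category of all holomorphic bundles. As explained there, together with \cite{PS} it identifies $\CC$ with the heart of a $t$-structure on the derived category of the elliptic curve $\C/(\Z+\Z\tau)$.

The proof in \cite{P} first establishes the Riemann--Roch formula, a vanishing theorem and Serre duality on $T$. It then reconstructs a bundle from a coherent module over a $\Z$-algebra, using the derived equivalence of \cite{PS}, the ample sequences of \cite{P-real} and the main theorem of \cite{P-coh}. More recently, Antweiler and Block \cite{AB} obtained a Fourier--Mukai equivalence for noncommutative complex tori of any dimension, based on a Grauert theorem for Fr\'echet dg-algebras. Of all these ingredients we need only the Riemann--Roch formula, and we include its proof. The only facts about $T$ that we quote concern projective modules without holomorphic structure. They are listed in section \ref{modules}.

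Our argument has two steps. The first one deals with a free module $E$. Either $E$ has a subbundle $(A_\theta,\nb_z)$, or the eigenspaces $\ker(z-\nb)$ have the same dimension for all $z\in\C$. In the latter case let $P_z$ be the orthogonal projection onto $\ker(z-\nb)$ and let $Q_z$ be the generalized inverse of $z-\nb$. Cauchy's formula shows that
$$\Pi=\frac1\pi\int_\C P_z\,\frac{\partial Q_z}{\partial\bar z}\,d^2z$$
is an $A_\theta$-linear projection onto a subbundle of positive degree. By Morita equivalence, every nonzero bundle that is not standard therefore has a destabilizing subbundle. The second step is to refine a filtration repeatedly by such subbundles. As pointed out in \cite[\S2.1]{PS}, induction on the rank is unavailable, because ranks can be arbitrarily small. However, the Riemann--Roch formula confines the degrees that occur to a bounded interval, and this leaves only finitely many possible ranks.

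Several of the ideas used are known. Section \ref{sobolev} is a short form of the Sobolev space argument of \cite[\S\S2.3, 2.4]{P}, which builds on Spera \cite{S}; the index formula goes back to Connes \cite{C}. The Neumann series argument in Lemma \ref{smooth} comes from Kato's stability theory \cite{K}. The family $z-\nb$ is the one underlying the Fourier--Mukai transform of \cite{PS}, where that transform is suggested as an approach to the stability question. The formula for $\Pi$ is in the spirit of the inversion theorems of Mukai \cite{M} and Braam--van Baal \cite{BB}, and of the classical derivation of eigenfunction expansions by integrating a resolvent. The second step is modelled on Harder and Narasimhan \cite{HN}.

\section{Spectral theory of holomorphic bundles on noncommutative two-tori}

We assume from now on that $\Im\tau<0$. This is no loss of generality. The isomorphism $A_\theta\simeq A_{-\theta}$ that inverts $U_1$ and fixes $U_2$ turns $\delta_\tau$ into $\delta_{-\tau}$. After the substitution $\alpha\mapsto-\alpha$, it turns $(E_{d,c}(\theta),\nb_z)$ into $(E_{d,-c}(-\theta),\nb_z)$.

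We write $\Lambda=2\pi i(\Z\tau+\Z)$ and $U_\la=U_1^mU_2^n$ for $\la=2\pi i(m\tau+n)$, so that $\delta(U_\la)=\la U_\la$. The trace $\tr:A_\theta\to\C$ takes the constant term, and $*$ is the antilinear anti-involution with $U_\la^*=U_\la^{-1}$. We use the $L^2$ scalar product on $\Sch(\R\times\Z/c\Z)$ and the scalar product $\langle a,b\rangle=\tr(b^*a)$ on $A_\theta$.

\subsection{Projective modules and Morita equivalence}\label{modules}

The following three facts are due to Connes \cite{C} and Rieffel \cite{R}. For the form given here see \cite[\S\S1.1, 1.2]{PS} and \cite{DS}.

\smallskip
\noindent(a) Every nonzero finitely generated projective $A_\theta$-module $E$ is isomorphic to some $E_{d,c}(\theta)^{\oplus n}$. The numbers $\deg E=nc$ and $\rk E=n(c\theta+d)>0$ depend only on $E$ and are additive in direct sums. Their ratio $\mu(E)=\deg E/\rk E$ is called the \emph{slope}.

\smallskip
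\noindent(b) Let $S=E_{d,c}(\theta)$ and $r=c\theta+d$. Choose integers $a,b$ with $ad-bc=1$ and put $\theta'=(a\theta+b)/r$. Then $\End_{A_\theta}(S)=A_{\theta'}$. For $c=0$ the action is left multiplication, and for $c\neq0$ it is
$$(U_1f)(x,\alpha)=f(x-1/c,\alpha-a),\qquad (U_2f)(x,\alpha)=e^{2\pi i(x/r-\alpha/c)}f(x,\alpha).$$

\noindent(c) In the same notation, $E_{d',c'}(\theta')\otimes_{A_{\theta'}}S\simeq E_{c'b+d'd,\,c'a+d'c}(\theta)$.
\smallskip

The formulas in (b) show that the generators of $A_{\theta'}$ act on $S$ by unitary operators and that
\begin{equation}\label{leibniz}
[\nb_0,u]=\delta(u)/r\qquad\text{for }u\in A_{\theta'}.
\end{equation}
From (c) one computes that for every nonzero finitely generated projective $A_{\theta'}$-module $N$
\begin{equation}\label{slope}
\mu(N\otimes_{A_{\theta'}}S)=\mu(S)+\mu(N)/r^2 .
\end{equation}

\subsection{Sobolev spaces and the Riemann--Roch formula}\label{sobolev}

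Let $E=S^{\oplus n}$, with $S$ as above. We choose an orthonormal basis of the $L^2$-completion of $E$ and give each basis vector a weight.

If $c=0$, we take the monomials $U_\la$ in each summand, with weights $1+|\la|$. The operator $\nb_0=\delta$ is diagonal in this basis.

If $c\ne0$, then $E$ consists of $n|c|$ copies of $\Sch(\R)$. On each of them $\nb_0=d/dx+(\kappa+i\beta)x$, where $\kappa+i\beta=2\pi i\tau\mu$, and $\kappa$ has the same sign as $c$. In each copy we take the functions $h_k(x)=|\kappa|^{1/4}e^{-i\beta x^2/2}\psi_k(|\kappa|^{1/2}x)$, $k\ge0$, with weights $\sqrt{k+1}$, where $\psi_k$ are the normalized Hermite functions. Then
$$\nb_0h_k=\sqrt{2\kappa k}\,h_{k-1}\quad(c>0),\qquad
\nb_0h_k=-\sqrt{2|\kappa|(k+1)}\,h_{k+1}\quad(c<0).$$

For $s\in\Z$ let $W_s$ be the Hilbert space of series $u=\sum x_je_j$ in the basis vectors $e_j$ for which $\|u\|_s^2=\sum w_j^{2s}|x_j|^2$ is finite, $w_j$ being the weight of $e_j$. The inclusions $W_{s+1}\subset W_s$ are compact, $W_{-s}$ is dual to $W_s$, and $E=\bigcap_sW_s$. We give $E$ the topology defined by all the norms $\|\cdot\|_s$. A star denotes the adjoint with respect to the scalar product of $W_0$.

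\begin{lem}\label{elliptic}
Let $\nb$ be any holomorphic structure on $E$, and let $D$ be either $\nb$ or $\nb^*$.

\noindent{\rm(i)} For every $s$ the operator $D:W_{s+1}\to W_s$ is Fredholm. Its index is $\deg E$ for $D=\nb$ and $-\deg E$ for $D=\nb^*$.

\noindent{\rm(ii)} If $u$ and $Du$ lie in $W_s$, then $u\in W_{s+1}$ and $\|u\|_{s+1}\le C_s(\|u\|_s+\|Du\|_s)$. In particular, if $u\in W_s$ and $Du\in E$, then $u\in E$.

\noindent{\rm(iii)} For every $k\ge1$ there is an orthogonal decomposition $E=\nb^kE\oplus\ker(\nb^*)^k$.

\noindent{\rm(iv)} The spaces $H^0(E)=\ker(\nb:E\to E)$ and $H^1(E)=\coker(\nb:E\to E)$ are finite-dimensional, and $\dim H^0(E)-\dim H^1(E)=\deg E$.
\end{lem}

\begin{proof}
For $\nb=\nb_0$, assertions (i) and (ii) can be read off from the formulas above. In general $\nb=\nb_0+\phi$, where $\phi$ is a matrix over $A_{\theta'}$. Every such matrix is bounded on $W_0$, because its entries are absolutely convergent series of unitary operators. By \eqref{leibniz} the commutator $[\nb_0,\phi]$ is again such a matrix. Hence induction on $s$, using (ii) for $\nb_0$, shows that every $\phi$ is bounded on $W_s$ for $s\ge0$. Since $\phi^*$ is also a matrix over $A_{\theta'}$, duality gives the same for $s<0$. Thus $\phi$ and $\phi^*$ are bounded on $W_s$ and compact from $W_{s+1}$ to $W_s$, and (i) and (ii) follow for $\nb$.

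By (i), the image of $\nb^k:W_k\to W_0$ is the orthogonal complement of the finite-dimensional space $\ker((\nb^*)^k:W_0\to W_{-k})$. By (ii), this space lies in $E$, and $E\cap\nb^kW_k=\nb^kE$. This proves (iii). It also shows that $H^0(E)$ and $H^1(E)$ are the kernel and cokernel of $\nb:W_1\to W_0$, so (iv) follows from (i).
\end{proof}

\subsection{Eigenspaces}\label{eigen}

For the rest of this section let $E=A_\theta^{\oplus n}$, $n\ge1$, with an arbitrary holomorphic structure $\nb$. We are going to prove the following.

\begin{thm}\label{free}
The bundle $E$ has either a subbundle isomorphic to $(A_\theta,\delta+w)$ for some $w\in\C$, or a subbundle of positive degree.
\end{thm}

\emph{We assume that there is no subbundle of the first kind}, and construct one of the second kind.

For $z\in\C$ put $L_z=z-\nb$. Since $-L_z$ is a holomorphic structure, Lemma \ref{elliptic} applies to it. In particular, $L_z$ has index $0$ and its kernel lies in $E$. Let $P_z$ be the orthogonal projection of $W_0$ onto $\ker L_z$.

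\begin{lem}\label{smooth}
The dimension of $\ker L_z$ does not depend on $z$, and the operator $P_z:W_0\to W_1$ is a smooth function of $z$.
\end{lem}

\begin{proof}
Fix $w\in\C$ and put $V=\bigcap_kL_w^kE$. We first show that $\ker L_w\subset V$. Suppose that $L_we=0$ but $e\notin L_w^kE$ for some $k\geq1$. By Lemma \ref{elliptic}(iii) there is $v\in E$ orthogonal to $L_w^kE$ with $\langle e,v\rangle=1$. The Leibniz rule gives $L_w(eU_\la)=-\la eU_\la$, so $eU_\la\in L_w^kE$ for $\la\ne0$. Consider the $A_\theta$-linear map
$$g:E\to A_\theta,\qquad g(f)=\sum_{i=1}^n v_i^*f_i .$$
The number $\tr(g(e)U_\la)=\langle eU_\la,v\rangle$ equals $1$ for $\la=0$ and $0$ otherwise, so $g(e)=1$. Therefore $eA_\theta$ is a free direct summand of $E$. Since $\nb(ea)=e(\delta(a)+wa)$, it is a subbundle of the first kind, contrary to our assumption.

Choose a bounded operator $G:W_0\to W_1$ such that $L_wG$ is the identity on $L_wW_1$. Then $G$ preserves $V$. Indeed, if $f\in V$, then for each $k$ we can write $f=L_w^{k+1}u$ with $u\in E$, and $Gf-L_w^ku\in\ker L_w\subset L_w^kE$. Hence for $e\in\ker L_w$ we have $L_wG^je=G^{j-1}e$ for all $j\ge1$. For small $t\in\C$ it follows that the vector
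$$(1+tG)^{-1}e=\sum_{j\ge0}(-t)^jG^je\in W_1$$
is annihilated by $L_w+t=L_{w+t}$. So $(1+tG)^{-1}$ embeds $\ker L_w$ into $\ker L_{w+t}$. The dimension of the kernel of a Fredholm operator is upper semicontinuous, so this embedding is onto for small $t$. Thus near $w$ the spaces $\ker L_z$ have a basis that depends holomorphically on $z$ in $W_1$. Orthonormalizing it, we see that $P_z$ is smooth.
\end{proof}

The operator $L_z^*L_z+P_z:W_1\to W_{-1}$ is Fredholm of index $0$. It is injective, since its quadratic form is $\|L_zu\|_0^2+\|P_zu\|_0^2$. So we can define smooth families of bounded operators from $W_0$ to $W_1$ by
$$Q_z=(L_z^*L_z+P_z)^{-1}L_z^*,\qquad K_z=P_z\,\db Q_z,\qquad\text{where }\db=\partial/\partial\bar z .$$
From $L_zP_z=0$ we get the following identities on $W_1$:
\begin{equation}\label{identities}
Q_zL_z=1-P_z,\qquad P_zL_z^*=0 .
\end{equation}

Let $\rho_\la$ denote right multiplication by $U_\la$. It is unitary on $W_0$ and is an automorphism of every $W_s$. The Leibniz rule gives $L_{z+\la}=\rho_\la L_z\rho_\la^{-1}$, and therefore
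\begin{equation}\label{periodic}
X_{z+\la}=\rho_\la X_z\rho_\la^{-1}\qquad\text{for }X=P,\,Q,\,K\text{ and }\la\in\Lambda .
\end{equation}
Since $\C/\Lambda$ is compact, $P_z$, $Q_z$ and $K_z$ are uniformly bounded as operators on $W_0$.

\begin{lem}\label{decay}
For $e\in E$ the function $z\mapsto K_ze$ is continuous with values in $E$. For all $s,j\ge0$ there is a constant $C$, independent of $e$ and $z$, such that
$$\|K_ze\|_s\le C(1+|z|)^{s-j}\|e\|_{3j}.$$
\end{lem}

\begin{proof}
We have $\nb^iK_ze=z^iK_ze$. By Lemma \ref{elliptic}(ii) this gives the continuity and reduces the estimate to the case $s=0$. We may also assume that $|z|\ge1$.

Apply $\db$ to \eqref{identities}. Since $\db L_z=0$ and $\db L_z^*=1$, we obtain
$$(\db Q_z)L_z=-\db P_z,\qquad(\db P_z)L_z^*=-P_z .$$
Hence $K_zL_z(L_z^*)^2=P_zL_z^*=0$ on $E$. Dividing by $z\bar z^2$, we can rewrite this as
$$K_z=K_zM_z,\qquad\text{where }M_z=1-(1-\nb/z)(1-\nb^*/\bar z)^2 .$$
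For every $m$ we have $\|M_ze\|_m\le C_m|z|^{-1}\|e\|_{m+3}$. The estimate now follows from $K_z=K_zM_z^j$ and the uniform bound for $K_z$ on $W_0$.
\end{proof}

\subsection{The Cauchy projection}

Consider the subspace
$$N=\bigcap_{z\in\C}L_zE .$$
It is $\nb$-invariant, and it is closed in $E$ by Lemma \ref{elliptic}(iii). By \eqref{identities} and Lemma \ref{elliptic}(ii), an element $f\in E$ belongs to $L_zE$ if and only if $L_zQ_zf=f$. We claim that for every $w\in\C$
\begin{equation}\label{saturated}
f\in E,\quad L_wf\in N\quad\Longrightarrow\quad f\in N .
\end{equation}
Indeed, $(z-w)f=L_zf-L_wf\in L_zE$ for all $z$. So $L_zQ_zf=f$ for $z\ne w$, and by continuity also for $z=w$. In particular, $N$ contains all the spaces $\ker L_w$.

\begin{prop}\label{projection}
The formula
$$\Pi e=\frac1\pi\int_\C K_ze\,d^2z,$$
where $d^2z$ is Lebesgue measure, defines an $A_\theta$-linear projection of $E$ onto $N$. Thus $N$ is a subbundle of $E$.
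\end{prop}

\begin{proof}
By Lemma \ref{decay} the integral converges in every $W_s$ and defines a continuous operator on $E$. By \eqref{periodic} this operator commutes with all $\rho_\la$, so it is $A_\theta$-linear. Its image lies in $N$, because $K_ze\in\ker L_z\subset N$ and $N$ is closed.

It remains to show that $\Pi e=e$ for $e\in N$. Applying $\db$ to the equality $L_zQ_ze=e$, we find that $\db Q_ze\in\ker L_z$. Hence $K_ze=\db Q_ze$, and Stokes' theorem gives
\begin{equation}\label{cauchy}
\Pi e=\lim_{R\to\infty}\frac1{2\pi i}\oint_{|z|=R}Q_ze\,dz\qquad\text{in }W_0 .
\end{equation}
For any $f\in E$ the identities \eqref{identities} read
$$zQ_zf=f-P_zf+Q_z\nb f,\qquad \bar zP_zf=P_z\nb^*f .$$
As $P_z$ and $Q_z$ are uniformly bounded, they show that $Q_zf$ and $P_zf$ are $O(|z|^{-1})$ in $W_0$. Inserting these bounds for $Q_z\nb e$ and $P_ze$ into the first identity, we get $Q_ze=e/z+O(|z|^{-2})$. So the limit in \eqref{cauchy} equals $e$.
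\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
We check that $\deg N>0$. The inclusion $N\subset\nb E$ and \eqref{saturated} with $w=0$ give $\nb N=N$, that is, $H^1(N)=0$. Also $H^0(N)=\ker L_0$. By Lemma \ref{elliptic}(iv), $\deg N=\dim\ker L_0$.

Suppose that this number is $0$. By Lemma \ref{smooth} all the $P_z$ then vanish, so $\Pi=0$ and $N=0$. But each $L_z$ is then injective of index $0$, so $L_zE=E$ and $N=E$. This is a contradiction, since $E\neq0$.
\end{proof}

\section{Filtrations}

\subsection{Destabilizing subbundles}

Morita equivalence carries Theorem \ref{free} over to arbitrary bundles.

\begin{prop}\label{destab}
Let $(F,\nb)$ be a nonzero holomorphic bundle on $T$ that is not isomorphic to a standard one. Then it has a subbundle $F'\ne0,F$ with $\mu(F')\ge\mu(F)$.
\end{prop}

\begin{proof}
In the notation of section \ref{modules}, identify the module $F$ with $S^{\oplus n}=A_{\theta'}^{\oplus n}\otimes_{A_{\theta'}}S$. Write $\nb=\nb_0+\phi$, where $\phi$ is a matrix over $A_{\theta'}$. Then $\nb'=\delta+r\phi$ is a holomorphic structure on $A_{\theta'}^{\oplus n}$, and by \eqref{leibniz}
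$$\nb(v\otimes f)=r^{-1}\nb'(v)\otimes f+v\otimes\nb_0(f).$$
So every subbundle $N$ of $(A_{\theta'}^{\oplus n},\nb')$ gives a subbundle $F'=N\otimes_{A_{\theta'}}S$ of $F$. Choose $N$ by applying Theorem \ref{free} on $T_{\theta',\tau}$.

If $N\simeq(A_{\theta'},\delta+w)$, then $F'\simeq(S,\nb_0+w/r)$. This is a standard bundle, so $F'\ne F$, and $\mu(F')=\mu(S)=\mu(F)$. If $\deg N>0$, then $\mu(F')>\mu(F)$ by \eqref{slope}, and again $F'\ne F$.
\end{proof}

\begin{rem}
The proposition says that stable bundles are standard, as was expected in \cite[\S2.1]{PS}. In \cite[\S1.1]{P-qc} this is deduced from Theorem \ref{main}. Here the implication goes the other way.
\end{rem}

\subsection{Proof of Theorem \ref{main}}

Let $E$ be a nonzero holomorphic bundle and put $m=\min(0,\deg E)$. Call a chain of subbundles
$$0=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_l=E$$
\emph{admissible} if $\deg E_i\ge m$ for all $i$. For example, the chain $0\subset E$ is admissible. For any admissible chain, Lemma \ref{elliptic}(iv) gives
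$$m\le\deg E_i\le\dim H^0(E_i)\le\dim H^0(E).$$
Moreover, $0\le\rk E_i\le\rk E$ and $\rk E_i\in\theta\deg E_i+\Z$. So the ranks $\rk E_i$ belong to a finite set that depends only on $E$. Since they strictly increase with $i$, the lengths of admissible chains are bounded. Choose an admissible chain of maximal length.

Suppose that some quotient $F=E_i/E_{i-1}$ is not isomorphic to a standard bundle. Take $F'\subset F$ as in Proposition \ref{destab}, and let $E'\subset E_i$ be its preimage. It is a subbundle of $E$ lying strictly between $E_{i-1}$ and $E_i$. For $t=\rk F'/\rk F\in(0,1)$ we have $\deg F'\ge t\deg F$, and hence
$$\deg E'=\deg E_{i-1}+\deg F'\ge(1-t)\deg E_{i-1}+t\deg E_i\ge m .$$
Inserting $E'$ gives a longer admissible chain, which is impossible. Therefore all the quotients $E_i/E_{i-1}$ are standard. \qed

\end{document}
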